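\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniqueness and non-degeneracy by one comparison]
{A note on a direct comparison of radial solutions for semilinear elliptic problems: uniqueness and non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Adachi, Shibata and Watanabe
on the uniqueness and the non-degeneracy of positive radial solutions of
$-\Delta u=g(u)$ in $\mathbb{R}^N$, $N\ge 2$.
Two solutions are compared at points where their logarithmic slopes $-ru'/u$ agree.
This produces one monotone quantity, from which both conclusions follow.
The proof uses no Sturm theory and no continuation in the initial value,
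and it needs fewer assumptions on $g$.
An application to modified Schr\"odinger equations is included.
\end{abstract}

\maketitle

\section{Introduction and Main results}

This note is about positive radial solutions $u\in C^2(\mathbb{R}^N)$ of the problem
\begin{equation}\label{eq:1.1}
-\Delta u=g(u) \ \hbox{in} \ \mathbb{R}^N, \qquad \lim_{|x|\to\infty}u(x)=0,
\end{equation}
in any dimension $N\ge 2$. We look for an elementary explanation of their
uniqueness and non-degeneracy which works equally well whether $g$ is
superlinear, sublinear or negative at infinity.

There are two classical approaches to uniqueness.
The first is the shooting method of Coffman \cite{C}, Kwong \cite{Kw} and
McLeod \cite{Mc} (see also \cite{CJ, OS}).
One classifies all initial values, counts the zeros of a solution of the
linearized equation by Sturm comparison, and follows this information as the
initial value varies. Non-degeneracy is obtained along the way.
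Adachi, Shibata and Watanabe \cite{ASW} extended the method to nonlinearities of
sublinear growth. Lewin and Rota Nodari \cite{LRN} gave a self-contained
version for nonlinearities with two positive zeros.
The recent works of Tang \cite{T} and of Yang and Zhou \cite{YZ}, which also treat
sign-changing solutions, are based on shooting as well.

The second approach is the separation technique of Peletier and Serrin \cite{PS},
in which two solutions are compared at equal heights.
For $N\ge3$, Serrin and Tang \cite{ST} obtained uniqueness in this way from
sign and monotonicity conditions like (g2) and (g3) below; see also \cite{J} for $N\ge2$.
As observed in \cite{LRN}, the argument of \cite{ST} does not appear to give non-degeneracy.

Our purpose is to obtain both properties, for all $N\ge2$, from a single comparison.
We assume the following.
\begin{itemize}
\item[\rm(g1)] $g\in C^1[0,\infty)$ and $g(0)=0>g'(0)$.
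\item[\rm(g2)] For some $0<b<\tilde b\le\infty$, the function $g$ is negative on $(0,b)$,
positive on $(b,\tilde b)$ and, if $\tilde b<\infty$, non-positive on $[\tilde b,\infty)$.
\item[\rm(g3)] $K_g(s):=sg'(s)/g(s)$ is non-increasing on $(b,\tilde b)$.
\end{itemize}

\begin{theorem}\label{thm:1.1}
Under (g1)--(g3), there is at most one positive radial solution $u$ of \eqref{eq:1.1}.
If it exists, then $\mathcal{L}=\Delta+g'(u)$ has trivial kernel in $H^1_{rad}(\mathbb{R}^N)$.
\end{theorem}

This contains \cite[Theorem 1.1]{ASW}, because conditions (G1), (G2) and (G4) of that paper
imply (g1), (g2) and (g3) respectively.
The other assumptions made there are not needed. In particular we do not require
$K_g\le1$ on $(0,b)$, a condition which fails for $g(s)=-s-s^\ell+s^p$ with $1<\ell<p$.

The proof has three steps, each resting on one differential identity.
First, the {\it logarithmic slope} $\theta=-ru'/u$ increases as long as $u>b$.
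Second, if $\theta$ is taken as the independent variable in this region, then the ratio
of two solutions is monotone. So the solution which starts higher has the larger value of $r|u'|$
at each common height above $b$.
Third, this ordering persists below $b$ and makes a weighted difference of energies monotone.
That monotonicity is impossible for two decaying solutions, which gives the uniqueness.
Its infinitesimal version gives the non-degeneracy.
We never classify initial values or count zeros or intersections.

Several of the tools are borrowed.
The function $\theta$ is used in \cite{Kw} and \cite{ASW}.
The variables $\theta$ and $\phi/\theta$ of Section 3 are Milne's variables for the
Lane--Emden equation (see \cite{Ch}).
The first step adapts a known Pohozaev argument, and the function $P$ used there is
$P_2$ of \cite[Section 2]{T} (see also \cite[Lemma 2.8]{YZ}).
Inverse functions and the weight $r^{2N-2}$ in the third step come from the
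separation technique \cite{PS, ST}.
What we believe to be new is the second step, the comparison at equal slopes,
together with the deduction of both conclusions from it.

In Section 2 we state the comparison result and derive Theorem \ref{thm:1.1} from it.
Section 3 carries out the three steps, and Section 4 contains the application.
Standard facts on the initial value problem are recalled in the appendix.

\section{Steep solutions and Preliminaries}

A radial solution of \eqref{eq:1.1} solves, for some $d>0$,
\begin{equation}\label{eq:2.1}
u''+\frac{N-1}{r}u'+g(u)=0,\qquad u(0)=d,\quad u'(0)=0,
\end{equation}
and it is determined by $d$ (Lemma \ref{lem:A.1}).
Let $0<R\le\infty$. We call a solution of \eqref{eq:2.1} {\it steep} on $[0,R)$ if
$b<d<\tilde b$, if $u>0>u'$ on $(0,R)$, and if there is $\rho\in(0,R)$ with
\begin{equation}\label{eq:2.2}
u(\rho)=b,\qquad \rho\,|u'(\rho)|>(N-2)\,b.
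\end{equation}

\begin{proposition}\label{prop:2.1}
A positive radial solution $u$ of \eqref{eq:1.1} is steep on $[0,\infty)$,
and $u$, $u'$, $u''$ decay exponentially.
\end{proposition}

\begin{proof}
Put $G(s)=\int_0^sg(\tau)\,d\tau$ and $E=\frac12(u')^2+G(u)$.
Since $E'=-\frac{N-1}{r}(u')^2\le0$ and $E\ge G(u)\to0$, we have $E\ge0$.
As $G<0$ on $(0,b]$, it follows that $u>b$ at every critical point.
At a maximum point of $u$ we have $g(u)=-\Delta u\ge0$, and equality would make $u$ constant
by uniqueness for the initial value problem. Hence $\max u<\tilde b$.
Therefore $g(u)>0$, and so $u''<0$, at every critical point, including $r=0$.
Thus $u'$ is negative near $0$ and cannot have a first positive zero.

Define $\rho$ by $u(\rho)=b$. For $N=2$, \eqref{eq:2.2} is now clear.
For $N\ge3$, we use $(r^{N-1}|u'|)'=r^{N-1}g(u)<0$ on $(\rho,\infty)$ to get
$$
b=\int_\rho^\infty|u'|\,dr<\rho^{N-1}|u'(\rho)|\int_\rho^\infty r^{1-N}\,dr
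=\frac{\rho\,|u'(\rho)|}{N-2}.
$$

Finally, fix $m>0$ with $m^2<-g'(0)$. For large $r$ we have $u''\ge-g(u)\ge m^2u$,
so that $(u'+mu)'\ge m(u'+mu)$.
Since $u'+mu$ is bounded above, it must be non-positive there, and $u=O(e^{-mr})$.
By convexity, $|u'(r)|\le u(r-1)$ for large $r$. The bound for $u''$ then follows from \eqref{eq:2.1}.
\end{proof}

Now let $u_1$ and $u_2$ be steep solutions, possibly on different intervals,
with initial values $d_1<d_2$.
The heights attained by both form an interval $J=(\sigma,d_1]$ with $0\le\sigma<b$.
For $s\in J$ we define $r_i(s)$ and $v_i(s)$ by
$$
u_i\big(r_i(s)\big)=s,\qquad v_i(s)=\big|u_i'\big(r_i(s)\big)\big|\qquad(i=1,2).
$$
The following separation property is proved in Section 3.

\begin{proposition}\label{prop:2.2}
The function
$$
\Phi(s):=r_2(s)^{2N-2}\big(v_2(s)^2-v_1(s)^2\big)
$$
is positive and decreasing on $J$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
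{\it Uniqueness.}
Suppose that $u_1$ and $u_2$ are positive radial solutions of \eqref{eq:1.1} with $d_1<d_2$.
By Propositions \ref{prop:2.1} and \ref{prop:2.2}, we have $J=(0,d_1]$ and
$$
0<\Phi(d_1)\le\Phi(s)\le\big(r_2(s)^{N-1}v_2(s)\big)^2\to0\quad\hbox{as}\ s\to0,
$$
which is absurd.

{\it Non-degeneracy.}
Let $u=u(\cdot,d)$ be a positive radial solution of \eqref{eq:1.1}, and put
$\delta=\partial_du(\cdot,d)$. By Lemma \ref{lem:A.1}, $\delta$ is the unique solution of
\begin{equation}\label{eq:2.3}
\delta''+\frac{N-1}{r}\delta'+g'(u)\delta=0,\qquad\delta(0)=1,\quad\delta'(0)=0.
\end{equation}
Any $\varphi\in H^1_{rad}(\mathbb{R}^N)$ with $\mathcal{L}\varphi=0$ belongs to
$C^1(\mathbb{R}^N)$ by elliptic regularity, and hence equals $\varphi(0)\delta$.
So we must show that $\delta\notin H^1(\mathbb{R}^N)$.

Fix a finite $R>\rho$. As $\varepsilon\to0+$, we have $u(\cdot,d+\varepsilon)\to u$ in $C^2[0,R]$.
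Since $u''(0)<0$ and the inequalities defining steepness are strict,
$u(\cdot,d+\varepsilon)$ is steep on $[0,R)$ for small $\varepsilon>0$.
We apply Proposition \ref{prop:2.2} to $u_1=u$ and $u_2=u(\cdot,d+\varepsilon)$.
For fixed $r\in(0,R)$ and $s=u(r)$, the implicit function theorem gives
$$
r_2(s)=r-\varepsilon\frac{\delta}{u'}+o(\varepsilon),\qquad
u_2'\big(r_2(s)\big)=u'+\varepsilon\Big(\delta'-\frac{u''\delta}{u'}\Big)+o(\varepsilon),
$$
where the functions on the right are evaluated at $r$. Therefore
$$
\lim_{\varepsilon\to0+}\frac{\Phi\big(u(r)\big)}{2\varepsilon}
=r^{2N-2}\big(u'\delta'-u''\delta\big)=:\Psi(r).
$$
Since $\Phi$ and $u$ are decreasing and $R$ is arbitrary, $\Psi$ is non-decreasing on $(0,\infty)$.
It is positive for small $r>0$, because $u'\delta'-u''\delta\to-u''(0)>0$ as $r\to0$.
Hence $\Psi(r)\ge\Psi(1)>0$ for $r\ge1$.
As $u'$ and $u''$ decay exponentially, $|\delta|+|\delta'|$ tends to infinity.
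Thus $\delta\notin H^1(\mathbb{R}^N)$.
\end{proof}

\section{Proof of the separation property}

We keep the notation of Proposition \ref{prop:2.2} and put $q_i(s)=r_i(s)v_i(s)$.
The main point is the following ordering above the height $b$.

\begin{lemma}[Key lemma]\label{lem:3.1}
We have $q_2>q_1$ on $[b,d_1]$.
\end{lemma}

To prove it, we associate with a steep solution $u$ the functions
$$
\theta=-\frac{ru'}{u},\qquad\phi=\frac{r^2g(u)}{u},\qquad Z=\theta^2-(N-2)\theta+\phi.
$$
On $(0,\rho)$, both $\theta$ and $\phi$ are positive, and differentiation with \eqref{eq:2.1} gives
\begin{equation}\label{eq:3.1}
r\theta'=Z,\qquad\frac{r\phi'}{\phi}=2+\theta-\theta K_g(u).
\end{equation}
Moreover $\theta(0)=0$, and $u''(0)=-g(d)/N$ implies
\begin{equation}\label{eq:3.2}
\frac{\phi}{\theta}=\frac{r\,g(u)}{|u'|}\to N\quad\hbox{as}\ r\to0.
\end{equation}
We first check that $\theta$ can serve as a coordinate.

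\begin{lemma}\label{lem:3.2}
For every steep solution, $Z>0$ on $(0,\rho)$.
\end{lemma}

\begin{proof}
Consider
$$
P:=r^{N-2}u^2\Big(Z-\frac2N\phi\Big)
=r^N(u')^2+(N-2)r^{N-1}uu'+\frac{N-2}{N}r^Nug(u).
$$
By \eqref{eq:2.1},
\begin{align*}
\big(r^N(u')^2\big)'&=-(N-2)r^{N-1}(u')^2-2r^Nu'g(u),\\
\big(r^{N-1}uu'\big)'&=r^{N-1}\big((u')^2-ug(u)\big),
\end{align*}
and hence
$$
P'=\frac1N\,r^N|u'|\,g(u)\,\big[N+2-(N-2)K_g(u)\big]\quad\hbox{on}\ (0,\rho).
$$
By (g3) the bracket is non-increasing in $r$, so $P'$ can change sign only from
positive to negative. Thus the minimum of $P$ on $[0,\rho]$ is attained at an endpoint.
Now $P(0)=0$, while $P(\rho)>0$ by \eqref{eq:2.2} and $g(b)=0$.
Therefore $P\ge0$, that is, $Z\ge2\phi/N>0$ on $(0,\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:3.1}]
By Lemma \ref{lem:3.2}, the slope $\theta_i$ of $u_i$ maps $[0,\rho_i]$ increasingly
onto an interval $[0,T_i]$, and its inverse is $C^1$ on $(0,T_i)$.
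Let $y_i(t)$, $\phi_i(t)$ and $Z_i(t)$ be the values of $u$, $\phi$ and $Z$
for the solution $u_i$ at the point where $\theta_i=t$.
Then $y_i$ decreases strictly from $d_i$ to $b$.
Writing $K_i=K_g(y_i)$ and a dot for $d/dt$, we get from \eqref{eq:3.1} that
\begin{equation}\label{eq:3.3}
\frac{\dot y_i}{y_i}=-\frac{t}{Z_i},\qquad
\frac{\dot\phi_i}{\phi_i}=\frac{2+t-tK_i}{Z_i},\qquad
Z_2-Z_1=\phi_2-\phi_1.
\end{equation}

Let $T$ be the largest number in $(0,\min\{T_1,T_2\}]$ such that $y_2>y_1$ on $[0,T)$.
On $(0,T)$ we have $K_1\ge K_2$ by (g3). So by \eqref{eq:3.3}, the function
$w=\phi_2/\phi_1-1$ satisfies
\begin{equation}\label{eq:3.4}
\dot w+\gamma w=\frac{\phi_2}{\phi_1}\cdot\frac{t(K_1-K_2)}{Z_2}\ge0,
\qquad\hbox{where}\quad\gamma=\frac{(2+t-tK_1)\phi_2}{Z_1Z_2}.
\end{equation}
Consequently
$$
w(t)\ge w(\tau)\exp\Big(-\int_\tau^t\gamma\Big)\quad\hbox{for}\ 0<\tau<t<T.
$$
Let $\tau\to0$. Then $w(\tau)\to0$ by \eqref{eq:3.2}, and the exponential stays bounded
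because $\gamma>0$ near $0$. Hence $w\ge0$ on $(0,T)$.
By \eqref{eq:3.3}, this means that $Z_2\ge Z_1$ and
$$
\frac{d}{dt}\log\frac{y_2}{y_1}=t\Big(\frac1{Z_1}-\frac1{Z_2}\Big)\ge0.
$$
So $y_2\ge(d_2/d_1)y_1>y_1\ge b$ on the closed interval $[0,T]$.
This shows that $T<T_2$, and then that $T=T_1$ by maximality.

Finally let $s\in[b,d_1]$, and write $s=y_1(t_1)=y_2(t_2)$.
Since $y_2(t_1)>s$, we have $t_2>t_1$. Thus $q_2(s)=st_2>st_1=q_1(s)$.
\end{proof}

It remains to carry the ordering below $b$.

\begin{proof}[Proof of Proposition \ref{prop:2.2}]
In the interior of $J$ we have $dr_i/ds=-1/v_i=-r_i/q_i$, and \eqref{eq:2.1} gives
\begin{equation}\label{eq:3.5}
\frac12\frac{d(v_i^2)}{ds}=(N-1)\frac{v_i^2}{q_i}-g(s),\qquad
\frac12\frac{d(q_i^2)}{ds}=(N-2)q_i-r_i^2g(s).
\end{equation}
From the first of these identities,
\begin{equation}\label{eq:3.6}
\frac{d\Phi}{ds}=2(N-1)\,r_2^{2N-2}\,v_1^2\,\Big(\frac1{q_2}-\frac1{q_1}\Big).
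\end{equation}
Also $\Phi(d_1)>0$, because $v_1(d_1)=0$ and $r_2(d_1)>0$.
So it suffices to prove that $q_2>q_1$ on all of $J$.

If this fails, then by Lemma \ref{lem:3.1} there is $c\in J$ with $c<b$,
$q_2(c)=q_1(c)$ and $q_2>q_1$ on $(c,d_1]$.
By \eqref{eq:3.6} we have $\Phi(c)>\Phi(d_1)>0$.
Hence $v_2(c)>v_1(c)$, and therefore $r_2(c)<r_1(c)$.
Since $g(c)<0$, the second identity in \eqref{eq:3.5} yields
$$
\frac{d}{ds}\big(q_2^2-q_1^2\big)\Big|_{s=c}=2g(c)\big(r_1(c)^2-r_2(c)^2\big)<0.
$$
But $q_2^2-q_1^2$ vanishes at $c$ and is positive to the right of $c$, a contradiction.
\end{proof}

\begin{remark}\label{rem:3.3}
The slope $\theta$ is unchanged at corresponding points under the scalings
$u\mapsto\alpha u(\beta\,\cdot)$. This is why $g$ enters \eqref{eq:3.3} only through $K_g$.
The sign in \eqref{eq:3.4} depends only on the difference $K_1-K_2$,
so it is irrelevant whether $K_g$ lies above or below $1$.
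The sublinear case, which is the main difficulty in \cite{ASW}, thus needs no separate argument.
\end{remark}

\section{Application to modified Schr\"odinger equations}

We illustrate Theorem \ref{thm:1.1} with the quasilinear problem
\begin{equation}\label{eq:4.1}
-\Delta u-\kappa u\Delta(u^2)=h(u)\ \hbox{in}\ \mathbb{R}^N,\qquad
\lim_{|x|\to\infty}u(x)=0,
\end{equation}
where $h(t)=-\lambda t-\mu t^\ell+t^p$.
The case $\mu=0$ is treated in \cite[Section 4]{ASW}, and we use the same change of unknown.

\begin{theorem}\label{thm:4.1}
Let $N\ge2$, $\lambda>0$, $\kappa,\mu\ge0$ and $1<\ell<p$.
Then \eqref{eq:4.1} has at most one positive radial solution $u\in C^2(\mathbb{R}^N)$.
The linearization of \eqref{eq:4.1} at $u$ has trivial kernel in $H^1_{rad}(\mathbb{R}^N)$.
\end{theorem}

\begin{proof}
Put $a(t)=1+2\kappa t^2$ and $A(t)=\int_0^t\sqrt{a(\tau)}\,d\tau$,
and define $g$ by $g(A(t))=h(t)/\sqrt{a(t)}$. With $z=A(u)$ we have
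$$
\Delta u+\kappa u\Delta(u^2)+h(u)=\sqrt{a(u)}\,\big(\Delta z+g(z)\big).
$$
So $u$ solves \eqref{eq:4.1} exactly when $z$ solves \eqref{eq:1.1}, and
$\varphi$ solves the linearization of \eqref{eq:4.1} exactly when
$(\Delta+g'(z))(\sqrt{a(u)}\,\varphi)=0$.

Conditions (g1) and (g2) hold with $b=A(\beta)$ and $\tilde b=\infty$,
where $\beta$ is the positive zero of $h$. For $t>\beta$ we compute
$$
K_g\big(A(t)\big)=\Big(K_h(t)-\frac{2\kappa t^2}{1+2\kappa t^2}\Big)
\int_0^1\Big(\frac{1+2\kappa\tau^2t^2}{1+2\kappa t^2}\Big)^{1/2}d\tau,
$$
where
$$
K_h(t)=p+\frac{(p-1)\lambda t^{1-p}+(p-\ell)\mu t^{\ell-p}}{1-\lambda t^{1-p}-\mu t^{\ell-p}}.
$$
Both factors of $K_g(A(t))$ are positive and non-increasing, so (g3) holds.
By Proposition \ref{prop:2.1}, $u$ and $\nabla u$ are bounded, so multiplication by
$\sqrt{a(u)}$ preserves $H^1_{rad}(\mathbb{R}^N)$.
Both claims now follow from Theorem \ref{thm:1.1}.
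\end{proof}

\appendix
\section{The initial value problem}

Here $g$ is extended to a $C^1$ function on $\mathbb{R}$.

\begin{lemma}\label{lem:A.1}
For each $d$, problem \eqref{eq:2.1} has a unique maximal $C^2$ solution $u(\cdot,d)$.
If it exists on $[0,R]$ for some $d$, then it does so for all nearby $d$,
and $d\mapsto u(\cdot,d)$ is a $C^1$ map into $C^2[0,R]$.
The derivative of this map is the unique solution of \eqref{eq:2.3}.
\end{lemma}

\begin{proof}
Put $(Vf)(r)=\int_0^rt^{1-N}\int_0^t\tau^{N-1}f(\tau)\,d\tau\,dt$.
Then \eqref{eq:2.1} and \eqref{eq:2.3} read $u+V(g(u))=d$ and $\delta+V(g'(u)\delta)=1$.
The operator $V$ is bounded from $C[0,R]$ to $C^2[0,R]$ and satisfies the Volterra estimate
$|Vf(r)|\le R\int_0^r|f|$.
Picard iteration and Gronwall's inequality give local existence and uniqueness.
By the same estimate, $f\mapsto f+V(g'(u)f)$ is inverted on $C[0,R]$ by its Neumann series.
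The remaining claims follow from the implicit function theorem in $C[0,R]$
and the identity $u=d-V(g(u))$.
\end{proof}

\end{document}
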